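\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of decay rates]
{A short proof of the decay rates in a nonlinear stochastic
difference equation with unbounded noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions of
\[
 x_{n+1}=x_n\Bigl(1+hf(x_n)+\sqrt h\,g(x_n)\xi_{n+1}\Bigr)
\]
that tend to zero, when $f$ and $g$ vanish like powers at the origin.
Appleby, Berkolaiko and Rodkina proved that the decay is polynomial, that
it follows an exact power law if the drift dominates, and that otherwise
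the rescaled solution oscillates between $0$ and $\infty$.

We obtain all three statements from one pathwise expansion, taken at three
values of a parameter. The noise needs only bounded third moments. The
proof uses no densities, no central limit theorem and no preliminary
bound on the rate of decay.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the speed at which solutions of
\begin{equation}\label{eq:main}
 x_{n+1}=x_n\Bigl(1+hf(x_n)+\sqrt h\,g(x_n)\xi_{n+1}\Bigr),
 \qquad n=0,1,\dots,
\end{equation}
approach zero. Here $h>0$ and $x_0\ne0$ are nonrandom, $f,g:\R\to\R$ are
Borel functions, and the $\xi_n$ are independent random variables. For
Gaussian $\xi_n$, this is the Euler--Maruyama scheme for
$dX=Xf(X)\,dt+Xg(X)\,dB$. Decay rates for such differential equations
were studied in \cite{ARS}.

Appleby, Berkolaiko and Rodkina \cite{ABR} settled the discrete problem for
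coefficients of power type. Let $\mu$ be the smaller of the orders to which
$f$ and $g^2$ vanish at the origin. Under a local stability condition they
showed that $\ln|x_n|/\ln n\to-1/\mu$, and their main result
\cite[Theorems 25 and 26]{ABR} refines this to a dichotomy. If $g^2$
vanishes to a higher order than $f$, then $n^{1/\mu}|x_n|$ converges to an
explicit positive constant. If it does not, then
\[
 \liminf_{n\to\infty}n^{1/\mu}|x_n|=0,\qquad
 \limsup_{n\to\infty}n^{1/\mu}|x_n|=\infty .
\]

Because the noise is unbounded, one cannot expand a negative power of
$|x_n|$ along a path until one knows that $x_{n+1}/x_n\to1$. In \cite{ABR}
this fact comes at the end of a chain: a discrete It\^o formula for
conditional expectations, a comparison theorem, the logarithmic rate, and a
Borel--Cantelli estimate using moments of all orders. The logarithmic rate
is then used again to bound the remainders of the expansion. The It\^o
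formula has since been revisited and adapted \cite{BBKR,KRR}, but we know
of no other proof of the dichotomy.

We reverse the order of deduction. In Section~\ref{sec:ito} the limit
$x_{n+1}/x_n\to1$ is proved first, by telescoping the expectations of a
bounded supermartingale. Taylor's formula then gives an expansion of
$|x_n|^{-\nu}$ for all $\nu\in[0,\mu]$ at once, with a logarithm at $\nu=0$.
The remainder is compared with the drift only after summation, so neither a
rate for $x_n$ nor a bound on the individual $\xi_n$ is required. The value
$\nu=0$ gives the logarithmic rate (Section~\ref{sec:rate}). The values
$\nu=\mu$ and $\nu=\mu/2$ give the two halves of the dichotomy
(Section~\ref{sec:exact}). Section~\ref{sec:stab} is a supplement, which
recovers the stability, instability and comparison theorems of \cite{ABR}
from a single estimate. No result of \cite{ABR} is used.

Several ingredients have earlier sources. Small positive powers, negative
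powers and the logarithm all serve as test functions in \cite{ABR}, and the
exponentiation in Section~\ref{sec:rate} is a shortened form of the proof of
Lemma 17 there. Passing to a power with asymptotically constant drift is
also how Menshikov and Wade \cite{MW} prove a strong law for Lamperti's
problem; see \cite{KKR} for related growth models. The theorems of
\cite{MW} do not apply directly, since for Gaussian noise $|x_n|^{-\nu}$
has no moments of order $1/\nu$ or higher. Lemma~\ref{lem:fluct} rests on
the classical moment argument of Paley and Zygmund.

\section{Auxiliary Definitions and Facts}

The following is assumed throughout.

\begin{assumption}\label{as:noise}
The $\xi_n$ are independent, $\E\xi_n=0$, $\E\xi_n^2=1$ and
$\kappa:=\sup_n\E|\xi_n|^3<\infty$.
\end{assumption}

Let $\F_n=\sigma(\xi_1,\dots,\xi_n)$, and write $\E_n$ and $\PP_n$ for
expectation and probability given $\F_n$. A sequence $w_n$ is
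\emph{adapted} if each $w_n$ is $\F_n$-measurable. Sums start at $i=0$. In
statements about paths, the constants in $O(\cdot)$ may be random. For a
nondecreasing sequence $B_n\ge0$, the symbol $O(1)+o(B_n)$ denotes a
sequence that is bounded if $B_n$ is bounded, and is $o(B_n)$ if
$B_n\to\infty$.

We quote two textbook theorems. \emph{Chow's theorem}
\cite[Theorem 2.17]{HH} says that, for martingale differences $d_n$ and
$1\le r\le2$, the series $\sum d_n$ converges almost surely (a.s.) on the
event $\{\sum\E_n|d_{n+1}|^r<\infty\}$. \emph{L\'evy's zero--one law}
\cite[Chapter VII]{Sh} says that $\PP_n(H)\to\mathbf 1_H$ a.s.\ for every
$H\in\sigma(\xi_1,\xi_2,\dots)$. Chow's theorem will be used in the
following standard form.

\begin{lemma}\label{lem:slln}
Let $(\eta_n,r)$ be either $(\xi_n,2)$ or $(\xi_n^2-1,3/2)$. Let $w_n$ and
$B_n$ be adapted, with $B_n$ positive and nondecreasing. Then
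\[
 \sum_{i\le n}w_i\eta_{i+1}=O(1)+o(B_n)
 \quad\text{a.s.\ on }\Bigl\{\sum_n|w_n/B_n|^r<\infty\Bigr\}.
\]
\end{lemma}

\begin{proof}
The moments $\E|\eta_n|^r$ are bounded, so by Chow's theorem
$\sum(w_n/B_n)\eta_{n+1}$ converges a.s.\ on this event. (To ensure
integrability, discard the terms with $|w_n|>B_n$; on the event there are
finitely many.) Apply Kronecker's lemma if $B_n\to\infty$, and Abel's test
otherwise.
\end{proof}

The choice $B_n=1+\sum_{i\le n}|w_i|^r$ is always allowed, because then
$\sum|w_n/B_n|^r\le\int_1^\infty t^{-r}dt$. For adapted $w_n$ it gives
\begin{align}
 \sum_{i<n}w_i\xi_{i+1}&=O(1)+o\Bigl(\sum_{i<n}w_i^2\Bigr)
 &&\text{a.s.},\label{eq:lin}\\
 \sum_{i<n}w_i(\xi_{i+1}^2-1)&=O(1)+o\Bigl(\sum_{i<n}|w_i|\Bigr)
 &&\text{a.s.\ on }\{\sup_n|w_n|<\infty\}.\label{eq:quad}
\end{align}

\section{A Pathwise It\^o Formula}\label{sec:ito}

In Sections \ref{sec:ito}--\ref{sec:exact} the coefficients satisfy one
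condition.

\begin{assumption}\label{as:coef}
There are $\mu>0$, $a\in\R$ and $\sigma\ge0$ with $a+\sigma^2/2>0$ such that
\[
 \lim_{u\to0}\frac{f(u)}{|u|^\mu}=-a,\qquad
 \lim_{u\to0}\frac{g^2(u)}{|u|^\mu}=\sigma^2 .
\]
\end{assumption}

A solution that hits zero stays there, so decay rates concern the event
\[
 A=\{x_n\to0,\ \text{and }x_n\ne0\text{ for all }n\}.
\]
The setting of \cite{ABR} is $\PP(A)=1$; we allow $A$ to have any
probability. Replacing $(f,g)$ by $(hf,\sqrt h\,g)$ replaces $(a,\sigma^2)$
by $(ha,h\sigma^2)$. We therefore take $h=1$ in this section and in the
proofs of Sections \ref{sec:rate} and \ref{sec:exact}, and write
\[
 x_{n+1}=x_n(1+\zeta_{n+1}),\qquad \zeta_{n+1}=f(x_n)+g(x_n)\xi_{n+1}.
\]

\begin{lemma}\label{lem:small}
Almost surely on $A$, $\zeta_n\to0$.
\end{lemma}

\begin{proof}
Choose $0<\alpha<\min(1,\mu/2)$ so small that
$2c:=\alpha\bigl(a+(1-\alpha)\sigma^2/2\bigr)>0$. There is a constant $C$
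such that
\begin{equation}\label{eq:taylor}
 |1+t|^\alpha\le1+\alpha t+\frac{\alpha(\alpha-1)}2\,t^2+C|t|^3
 \qquad\text{for all }t\in\R .
\end{equation}
For $|t|\le1/2$ this is Taylor's formula, and for $|t|>1/2$ each of the
other terms is bounded in modulus by a multiple of $|t|^3$. Hence, as
$u\to0$ and uniformly in $n$,
\[
 \E|f(u)+g(u)\xi_n|^3=O(|u|^{3\mu/2}),\qquad
 \E|1+f(u)+g(u)\xi_n|^\alpha\le1-(2c+o(1))|u|^\mu .
\]
So there is a nonrandom $\delta>0$ such that, on $\{0<|x_n|\le\delta\}$,
\[
 c\,\E_n|\zeta_{n+1}|^3\le c|x_n|^{\mu+\alpha}
 \le|x_n|^\alpha-\E_n|x_{n+1}|^\alpha .
\]
Let $I_n$ be the indicator of this event and put
$V_n=\min(|x_n|,\delta)^\alpha$. If $I_n=0$, then $V_{n+1}\le V_n$, since
either $x_n=0$ or $V_n=\delta^\alpha$. Thus in all cases
\[
 c\,I_n\,\E_n|\zeta_{n+1}|^3\le V_n-\E_nV_{n+1}.
\]
Taking expectations and summing gives
$\E\sum_nI_n|\zeta_{n+1}|^3\le\delta^\alpha/c$, so the series converges
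a.s. On $A$ we have $I_n=1$ for all large $n$.
\end{proof}

For $u\ne0$ define $G_\nu(u)=(|u|^{-\nu}-1)/\nu$ if $\nu>0$, and
$G_0(u)=-\ln|u|$. For all $\nu\ge0$,
\begin{equation}\label{eq:G}
 G_\nu(uv)-G_\nu(u)=|u|^{-\nu}G_\nu(v),\qquad
 G_\nu(1+t)=-t+\frac{\nu+1}2\,t^2+o(t^2)\quad(t\to0).
\end{equation}
To keep all sequences defined outside $A$, we read every power of $|x_i|$
as $0$ when $x_i=0$.

\begin{theorem}\label{thm:ito}
Fix $\nu\in[0,\mu]$ and put
\[
 M_n=-\sum_{i<n}|x_i|^{-\nu}g(x_i)\xi_{i+1},\qquad
 W_n=\sum_{i<n}|x_i|^{\mu-\nu},\qquad
 b=a+\frac{\nu+1}2\,\sigma^2>0 .
\]
Then, a.s.\ on $A$,
\begin{equation}\label{eq:ito}
 G_\nu(x_n)=M_n+bW_n+O(1)+o(W_n).
\end{equation}
\end{theorem}

\begin{proof}
We work on $A$, where $w_i=|x_i|^{\mu-\nu}$ is bounded. By
Assumption~\ref{as:coef},
\[
 \zeta_{i+1}^2=|x_i|^\mu\bigl(\sigma^2\xi_{i+1}^2+o(1)(1+\xi_{i+1}^2)\bigr).
\]
Lemma~\ref{lem:small} allows us to use \eqref{eq:G} with $t=\zeta_{i+1}$,
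which gives
\begin{multline*}
 G_\nu(x_{i+1})-G_\nu(x_i)=(M_{i+1}-M_i)+bw_i\\
 +\frac{\nu+1}2\,\sigma^2w_i(\xi_{i+1}^2-1)+\e_iw_i(1+\xi_{i+1}^2),
 \qquad\text{where }\e_i\to0 .
\end{multline*}
Sum over $i<n$. By \eqref{eq:quad}, the third term contributes
$O(1)+o(W_n)$. Also by \eqref{eq:quad}, the nonnegative numbers
$w_i(1+\xi_{i+1}^2)$ have partial sums $O(1+W_n)$. Since $\e_i\to0$, the
fourth term contributes $O(1)+o(W_n)$ as well.
\end{proof}

\section{Decay Rate}\label{sec:rate}

The cases $\sigma=0$ and $\sigma>0$ of the next theorem give parts a) and
b) of \cite[Corollary 18]{ABR}. It is not needed for
Section~\ref{sec:exact}.

\begin{theorem}\label{thm:log}
Under Assumptions \ref{as:noise} and \ref{as:coef},
\[
 \lim_{n\to\infty}\frac{\ln|x_n|}{\ln n}=-\frac1\mu\quad\text{a.s.\ on }A.
\]
\end{theorem}

\begin{proof}
Take $\nu=0$. Since $g^2(x_i)=O(|x_i|^\mu)$, estimate \eqref{eq:lin} gives
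$M_n=O(1)+o(W_n)$, and \eqref{eq:ito} becomes
$-\ln|x_n|=bW_n+O(1)+o(W_n)$. The left side tends to infinity. Hence
$W_n\to\infty$ and $-\ln|x_n|\sim bW_n$.

As $W_{n+1}-W_n=|x_n|^\mu\to0$, for each $\lambda>0$ we have
\[
 e^{\lambda W_{n+1}}-e^{\lambda W_n}\sim\lambda|x_n|^\mu e^{\lambda W_n}
 =\lambda e^{(\lambda-\mu b+o(1))W_n}.
\]
These increments tend to $0$ if $\lambda<\mu b$, and to $\infty$ if
$\lambda>\mu b$. For large $n$ we thus have $e^{\lambda W_n}\le n$ in the
first case and $e^{\lambda W_n}\ge n$ in the second. Therefore
$\mu bW_n\sim\ln n$, and $-\mu\ln|x_n|\sim\ln n$.
\end{proof}

\section{Exact Rate of Decay}\label{sec:exact}

\subsection{Main results}

When the drift dominates, the solution decays exactly as it would without
noise.

\begin{theorem}\label{thm:exact}
Let Assumptions \ref{as:noise} and \ref{as:coef} hold, and let
$g^2(u)=O(|u|^{\mu'})$ as $u\to0$ for some $\mu'>\mu$, so that $\sigma=0$
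and $a>0$. Then
\[
 \lim_{n\to\infty}n^{1/\mu}|x_n|=(ha\mu)^{-1/\mu}\quad\text{a.s.\ on }A.
\]
\end{theorem}

When the noise is present at leading order, there is no such limit.

\begin{theorem}\label{thm:osc}
Let Assumptions \ref{as:noise} and \ref{as:coef} hold with $\sigma>0$. Then
\[
 \liminf_{n\to\infty}n^{1/\mu}|x_n|=0,\qquad
 \limsup_{n\to\infty}n^{1/\mu}|x_n|=\infty\qquad\text{a.s.\ on }A.
\]
\end{theorem}

\begin{remark}
In \cite[Section 6]{ABR}, $h$ is absorbed into the coefficients,
$f(u)\sim-a_f|u|^{\mu_f}$ and $g^2(u)\sim a_g|u|^{\mu_g}$ with $a_g>0$. The
three cases treated there are covered as follows.
\begin{center}
\begin{tabular}{lll}
 Case & $(\mu,a,\sigma^2)$ & Result\\ \hline
 $\mu_f<\mu_g$, $a_f>0$ & $(\mu_f,a_f,0)$ & Theorem~\ref{thm:exact}\\
 $\mu_f=\mu_g$, $-2a_f<a_g$ & $(\mu_g,a_f,a_g)$ & Theorem~\ref{thm:osc}\\
 $\mu_f>\mu_g$ & $(\mu_g,0,a_g)$ & Theorem~\ref{thm:osc}
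\end{tabular}
\end{center}
Thus Theorems \ref{thm:exact} and \ref{thm:osc} contain Theorems 25 and 26
of \cite{ABR}. Those theorems assume uniformly bounded moments of every
order, and the second also assumes $g\ge0$ on $(0,\infty)$ and
$g(u)=\sqrt{a_g}\,u^{\mu_g/2}(1+o(u^r))$ as $u\downarrow0$ for some $r>0$.
None of these hypotheses is needed here.
\end{remark}

\subsection{Proof of Theorem \ref{thm:exact}}

Take $\nu=\mu$ and put $y_n=|x_n|^{-\mu}$. On $A$ we have $W_n=n$, and
$b=a$, so \eqref{eq:ito} reads
\[
 y_n=\mu an+\mu M_n+o(n),\qquad M_n=-\sum_{i<n}y_ig(x_i)\xi_{i+1}.
\]
Let $B_n=n+\max_{i\le n}y_i$, and choose $\gamma\in(0,1)$ with
$\mu(1+\gamma)\le\mu'$. Then
\[
 \frac{y_n^2g^2(x_n)}{B_n^2}=O\Bigl(\frac{y_n^{1-\gamma}}{B_n^2}\Bigr)
 =O(B_n^{-1-\gamma})=O(n^{-1-\gamma}).
\]
This is summable, so $M_n=o(B_n)$ by Lemma~\ref{lem:slln}, and
\begin{equation}\label{eq:y}
 y_n=\mu an+o(B_n).
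\end{equation}
In particular $y_i\le\mu ai+B_i/2+O(1)$. Taking the maximum over $i\le n$
gives $B_n\le(1+\mu a)n+B_n/2+O(1)$, that is, $B_n=O(n)$. Now \eqref{eq:y}
says that $y_n/n\to\mu a$. \qed

\subsection{Proof of Theorem \ref{thm:osc}}

\subsubsection{An auxiliary lemma}

\begin{lemma}\label{lem:fluct}
Let $v_n$ be adapted, $M_n=\sum_{i<n}v_i\xi_{i+1}$ and $\sigma>0$. Then,
a.s.\ on $\{|v_n|\to\sigma\}$,
\[
 \limsup_{n\to\infty}\frac{M_n}{\sqrt n}=\infty,\qquad
 \liminf_{n\to\infty}\frac{M_n}{\sqrt n}=-\infty .
\]
\end{lemma}

\begin{proof}
Rescale so that $\sigma=3/2$, and replace $v_n$ by $1$ whenever
$|v_n|\notin[1,2]$. On the event in question this alters finitely many
terms. So we may assume that $1\le|v_n|\le2$ everywhere. Since $v_n$ may be
replaced by $-v_n$, it suffices to treat the upper limit.

Fix $n$ and let $D_j=M_{n+j}-M_n$. Then $\E_nD_j=0$ and
$j\le\E_nD_j^2\le4j$. The Taylor bound
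$|s+t|^3\le|s|^3+3s|s|t+3|s|t^2+|t|^3$ gives
\[
 \E_n|D_{j+1}|^3-\E_n|D_j|^3\le12\,\E_n|D_j|+8\kappa\le24\sqrt j+8\kappa .
\]
Hence, for any $m\ge1$, the variable $Z=D_m/\sqrt m$ has
$\E_n|Z|^3\le K:=24+8\kappa$. Put $c=1/(4K)$. Two applications of the
Cauchy--Schwarz inequality yield
\[
 4c\le\frac{(\E_nZ^2)^2}{\E_n|Z|^3}\le\E_n|Z|=2\,\E_nZ^+
 \le2c+4\,\PP_n(Z>c)^{1/2}.
\]
Thus $\PP_n(M_{n+m}-M_n>c\sqrt m)\ge\theta:=c^2/4$ for all $n$ and $m$.
Conditioning successively on $k$ consecutive blocks of length $m$, we get
\[
 \PP_n\bigl(M_{n+km}-M_n>c\sqrt k\,\sqrt{km}\bigr)\ge\theta^k .
\]
Keep $n$ and $k$ fixed. By Fatou's lemma, this event occurs for infinitely
many $m$ with conditional probability at least $\theta^k$. So
$H_k=\{\limsup_jM_j/\sqrt j\ge c\sqrt k\}$ satisfies
$\PP_n(H_k)\ge\theta^k$ for every $n$. L\'evy's zero--one law gives
$\PP(H_k)=1$, and $k$ is arbitrary.
\end{proof}

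\subsubsection{Conclusion of the proof}

Take $\nu=\mu/2$ and put $y_n=|x_n|^{-\mu/2}$. We must show that
$y_n/\sqrt n$ has upper limit $\infty$ and lower limit $0$. On $A$, formula
\eqref{eq:ito} reads
\begin{equation}\label{eq:half}
 \frac2\mu\,y_n=M_n+bW_n+O(1)+o(W_n),\qquad W_n=\sum_{i<n}\frac1{y_i},
\end{equation}
and Lemma~\ref{lem:fluct} applies to $M_n$ because $|y_ng(x_n)|\to\sigma$.

Since $b>0$, the right side of \eqref{eq:half} is at least $M_n-O(1)$.
Hence $\limsup y_n/\sqrt n=\infty$.

If $\liminf y_n/\sqrt n>0$, then $W_n=O(\sqrt n)$. As $y_n>0$, it follows
from \eqref{eq:half} that $M_n/\sqrt n$ is bounded below. By
Lemma~\ref{lem:fluct} this happens only on a null subset of $A$. \qed

\section{Stability, Instability and Comparison}\label{sec:stab}

We now drop Assumption~\ref{as:coef}. Instead, as in \cite{ABR}, we let
$f,g$ be bounded and continuous, and suppose that the $\xi_n$ have
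densities $p_n$ with $\sup_n|y|^3p_n(y)\to0$ as $|y|\to\infty$. Put
\[
 d=h(f-g^2/2),\qquad s=h(|f|+g^2),\qquad S_n=\sum_{i<n}s(x_i),
\]
so that $|d|\le s$. The density estimate and the product in the next proof
follow the proofs of \cite[Theorems 5 and 8]{ABR}.

\begin{lemma}\label{lem:general}
For each $\e\in(0,1)$ there is $\delta>0$, depending only on $\e$ and the
noise, such that
\begin{equation}\label{eq:general}
 \Bigl|\ln|x_n|-\sum_{i<n}d(x_i)\Bigr|\le\e S_n+O(1)
\end{equation}
a.s.\ on the event that $x_n$ never vanishes and $s(x_n)\le\delta$ for all
large $n$.
\end{lemma}

\begin{proof}
Absorb $h$ as before, and let $\alpha=\pm\e$. For $\alpha=-\e$, inequality
\eqref{eq:taylor} holds after adding
$|1+t|^{-\e}\mathbf 1_{\{|1+t|<1/2\}}$ to its right side. Regard $f,g$ as
numbers with $|f|\le1/4$, and put $t=f+g\xi_n$. The added term vanishes if
$g=0$. Otherwise its expectation is at most
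\[
 \frac1{|g|}\sup_{|y|\ge1/(4|g|)}p_n(y)\int_{-1/2}^{1/2}|z|^{-\e}dz
 =o(g^2)\qquad(g\to0),
\]
uniformly in $n$. So for both signs of $\alpha$, and for $s\le\delta$ with
$\delta$ small,
\[
 \E|1+f+g\xi_n|^\alpha\le1+\alpha d+\tfrac12\e^2g^2+o(s)
 \le e^{\alpha d+\e^2s}.
\]
The product of the factors
$|1+\zeta_{i+1}|^\alpha e^{-\alpha d(x_i)-\e^2s(x_i)}$ over those $i<n$ with
$s(x_i)\le\delta$ is therefore a nonnegative supermartingale. It converges
a.s.\ to a finite limit by Doob's theorem. On the stated event only
finitely many factors are omitted, and they are positive and finite. Taking
logarithms, for each sign of $\alpha$, gives \eqref{eq:general}.
\end{proof}

The three parts below are Theorems 6, 8 and 14 of \cite{ABR}.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\beta<1$, and let $2f(u)\le\beta g^2(u)$ and $s(u)>0$ for
all $u\ne0$. Then $x_n\to0$ a.s.\ for all small $h$.
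\item[(b)] Let $f(u)>0$ and $g(u)\ne0$ for $u\ne0$, and let
$\liminf_{u\to0}2f(u)/g^2(u)>1$. Then $\PP(x_n\to0)=0$ for all small $h$.
\item[(c)] Let $f(0)=g(0)=0$ and $f(u)/g^2(u)\to L$ as $u\to0$. Then, a.s.\
on $A$,
\[
 \frac{\ln|x_n|}{\sum_{i\le n}g^2(x_i)}\to h\Bigl(L-\frac12\Bigr)
 \ \text{ if }L\in\R,\qquad
 \frac{\ln|x_n|}{\sum_{i\le n}|f(x_i)|}\to-h\ \text{ if }L=-\infty .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) For $u\ne0$ we have $d(u)\le-2\e s(u)$, with some $\e\in(0,1)$
independent of $h$. Take $h$ so small that $\sup s\le\delta$. On paths that
never hit zero, \eqref{eq:general} gives
$-2S_n-O(1)\le\ln|x_n|\le-\e S_n+O(1)$. If $S_n$ were bounded, $x_n$ would
stay in a compact subset of $\R\setminus\{0\}$. There $s$ has a positive
minimum, a contradiction. So $S_n\to\infty$ and $x_n\to0$.

(b) Here $d(u)\ge\e s(u)$ for small $u\ne0$, with some $\e\in(0,1)$
independent of $h$. Also $x_n$ a.s.\ never vanishes, because the $\xi_n$
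have densities. If $\sup s\le\delta$, then \eqref{eq:general} bounds
$\ln|x_n|$ from below a.s.\ on $\{x_n\to0\}$. This event is therefore null.

(c) On $A$ we have $s(x_n)\to0$, so \eqref{eq:general} holds for every
rational $\e\in(0,1)$. Since $\ln|x_n|\to-\infty$, this forces
$S_n\to\infty$, and $\ln|x_n|=\sum_{i<n}d(x_i)+o(S_n)$. As $u\to0$, we have
$d/g^2\to h(L-1/2)$ and $s=O(g^2)$ if $L\in\R$, while $d/|f|\to-h$ and
$s=O(|f|)$ if $L=-\infty$. Both limits follow from the Stolz--Ces\`aro
theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABR}
J.~A.~D. Appleby, G.~Berkolaiko and A.~Rodkina,
\emph{Non-exponential stability and decay rates in nonlinear stochastic
difference equations with unbounded noise},
Stochastics \textbf{81} (2009), 99--127.
Statement numbers refer to arXiv:math/0610425.

\bibitem{ARS}
J.~A.~D. Appleby, A.~Rodkina and H.~Schurz,
\emph{Pathwise non-exponential decay rates of solutions of scalar nonlinear
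stochastic differential equations},
Discrete Contin. Dyn. Syst. Ser. B \textbf{6} (2006), 667--696.

\bibitem{BBKR}
G.~Berkolaiko, E.~Buckwar, C.~Kelly and A.~Rodkina,
\emph{Almost sure asymptotic stability analysis of the $\theta$-Maruyama
method applied to a test system with stabilising and destabilising
stochastic perturbations},
LMS J. Comput. Math. \textbf{15} (2012), 71--83;
corrigendum, \textbf{16} (2013), 366--372.

\bibitem{HH}
P.~Hall and C.~C. Heyde,
\emph{Martingale Limit Theory and Its Application},
Academic Press, New York, 1980.

\bibitem{KKR}
G.~Keller, G.~Kersting and U.~R\"osler,
\emph{On the asymptotic behaviour of discrete time stochastic growth
processes},
Ann. Probab. \textbf{15} (1987), 305--343.

\bibitem{KRR}
C.~Kelly, A.~Rodkina and E.~M. Rapoo,
\emph{Adaptive timestepping for pathwise stability and positivity of
strongly discretised nonlinear stochastic differential equations},
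arXiv:1706.03098.

\bibitem{MW}
M.~V. Menshikov and A.~R. Wade,
\emph{Rate of escape and central limit theorem for the supercritical
Lamperti problem},
Stochastic Process. Appl. \textbf{120} (2010), 2078--2099;
arXiv:0911.2599.

\bibitem{Sh}
A.~N. Shiryaev,
\emph{Probability}, 2nd ed., Springer, New York, 1996.

\end{thebibliography}

\end{document}
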